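\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\wa}{\widehat}
\newcommand{\sC}{{\it C*}-}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ud}{{\mathbb U}(d)}
\newcommand{\sud}{{\mathbb{SU}}(d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mU}{\mathcal U}
\newcommand{\efq}{\mathfrak q}
\newcommand{\hrs}{H^r,H^s}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\aut}{{\bf aut}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Duality for bundles of \sC categories: \\ a proof by moments}
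\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Vasselli says that a locally trivial bundle of symmetric tensor
\sC categories is the dual of a group bundle exactly when its cocycle lifts to
a normalizer, or equivalently when its nonabelian gerbe is trivial. We give a
short proof. It rests on one finite-dimensional extension lemma, obtained by
comparing the moments of two functions on a compact group. The version for
Cuntz-Pimsner algebras follows from the categorical one. The argument also
removes the hypothesis that the fibre comes from a covariant representation:
the theorem holds for all closed subgroups of $\ud$.

\medskip
{\em AMS Subj. Class.:} 18D10, 22D35, 46L05, 55R10.
\end{abstract}

\section{Introduction.}

Doplicher and Roberts showed how to recover a compact group from an abstract
symmetric tensor \sC category with simple unit (\cite{DR89}). Their basic model
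is the category $\wa G$ of tensor powers of the defining representation of a
closed subgroup $G\subseteq\ud$, which they realized inside the Cuntz algebra
$\mO_d$ (\cite{DR87}).

When the endomorphisms of the unit form an algebra $C(X)$, one expects vector
bundles and group bundles in place of Hilbert spaces and groups. Vasselli
developed this idea in \cite{V1,V2}. Let $NG$ be the normalizer of $G$ in $\ud$
and $p:NG\to QG:=NG/G$ the quotient map. A locally trivial bundle $\wa\rho$ of
categories with fibre $\wa G$ has a class $Q[\wa\rho]\in H^1(X,QG)$. The main
result of \cite{V2} (Thms.~7.1, 7.2 and 7.6 there) is that $\wa\rho$ embeds in
the category of vector bundles, and is then the dual of a $G$-bundle, if and
only if
\begin{equation}\label{eq_lift}
Q[\wa\rho]\in p_*\bigl(H^1(X,NG)\bigr).
\end{equation}
The same condition governs the collapse of a $G$-gerbe to a group bundle and
the embedding of an associated \sC dynamical system in a Cuntz-Pimsner algebra.
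It forces a generalized Dixmier-Douady class to vanish. A variant for
presheaves appears in \cite{V3}.

The proof in \cite{V2} passes from categories to \sC dynamical systems and
back. It uses the amenability of $\wa G$, the identification of $G$ with the
stabilizer of its fixed points in $\mO_d$, the classification in \cite{V1}, and
invariant means for gauge actions. It also assumes that $G$ is {\em covariant},
meaning that each embedding of $\wa G$ in the tensor powers of $\bC^d$ is
induced by a unitary. For $G\subseteq\sud$ covariance is drawn from the duality
theory of \cite{DR89}. The expectation that any closed $G\subseteq\ud$ should
do is expressed in \cite[\S5.2]{V0}.

\medskip

We replace these tools by a single statement, analogous to the extension of
field embeddings in Galois theory: {\em if $L\subseteq K\subseteq\ud$, then a
tensor functor on $\wa L$ fixing $\wa K$ is induced by an element of $K$}
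(Lemma~\ref{lem_ext}). The pair $(G,\ud)$ shows that every $G$ is covariant,
and the pair $(\{1\},G)$ recovers $G$ from $\wa G$. What remains is a choice of
local frames. The categorical theorem needs no infinite-dimensional operator
algebra beyond continuous functions and sections, and it holds for every closed
$G$.

The lemma has classical relatives. Its second special case is Tannaka's
theorem. Its first is a form of the uniqueness of symmetric fibre functors,
known for categories with conjugates (\cite[\S6]{DR89}, \cite[App.~B]{HM}); note
that $\wa G$ may lack conjugates even after subobjects are added. The principle
behind our proof is that invariants separate unitary orbits (see \cite{Pro} for
matrices, and \cite{Sch} for a Galois correspondence for tensors). We put it
into effect by reading the maximum of a matrix coefficient off its Haar moments,
a device studied by Barvinok (\cite{Bar}). The gluing of frames follows the
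outline of \cite[Thm.~6.4]{V2}, and the cocycle computations are the standard
ones for a lifting gerbe (\cite{Gir,BS}). We take from \cite{V1,V2} the
definitions, but none of the results.

\medskip

After fixing notation in \S\ref{sec_pre}, we prove the extension lemma in
\S\ref{sec_mom} and use it to define $Q[\wa\rho]$.

In \S\ref{sec_coh} we attach a gerbe and a class $\delta$ to a $QG$-cocycle and
relate them to (\ref{eq_lift}). In \S\ref{sec_cuntz} we supply the one fact on
$\mO_d$ needed for the \sC algebraic statement.

In \S\ref{sec_dual} we prove the duality theorem (Thm.~\ref{thm_main}) and its
complement on Chern classes (Prop.~\ref{prop_chern}), and close with an example.

\section{Preliminaries.}\label{sec_pre}

\subsection{Notation and Background.}

Throughout, $X$ is a compact Hausdorff space. Covers $\{X_i\}$ are finite and
open, with intersections $X_{ij}$, $X_{ijk}$. To {\em refine} is to pass to a
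finer cover and restrict all data to it. Maps defined on these sets are
continuous, and vector bundles are Hermitian.

Fix $d\geq1$ and $H:=\bC^d$. We write $H^r$ for the $r$-th tensor power,
$\iota:=H^0=\bC$, and $(\hrs)$ for the linear maps $H^r\to H^s$, with scalar
product $\langle t,t'\rangle:=\Tr(t^*t')$ and norm $\|t\|_2$. A unitary $u$ from
$H$ to a Hilbert space acts by
\[
\wa u(t):=u^{\otimes s}\,t\,(u^*)^{\otimes r},\qquad t\in(\hrs).
\]
For a closed subgroup $G\subseteq\ud$, the category $\wa G$ has objects $H^r$,
$r\geq0$, and arrows the spaces $(\hrs)_G$ of operators fixed by all $\wa g$,
$g\in G$. Its symmetry is the flip $\theta\in(H^2,H^2)$. For $G=\{1\}$ we write
$\wa H$.

A {\em morphism} between categories of tensor powers is a linear functor that
sends the $r$-th power to the $r$-th power and preserves adjoints, tensor
products and the flip. It therefore preserves all permutation operators. Sets
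of morphisms carry the topology of pointwise convergence.

We use two textbook facts.
\begin{itemize}
\item[(A)] (Schur-Weyl duality, \cite{Weyl}.) The space $(\hrs)_{\ud}$ is zero
for $r\neq s$, and is spanned by the permutation operators for $r=s$.
\item[(B)] (\cite[I.4]{BtD}.) If $G$ is a closed subgroup of a compact Lie group
$K$, then $K\to K/G$ has a continuous section near each point.
\end{itemize}

\subsection{Categories over a space.}

A {\em $\wa G$-bundle} over $X$ is a symmetric tensor \sC category $\wa\rho$,
with objects $\rho^r$, flip $\eps$ and $(\iota,\iota)=C(X)$, of the following
kind. Each $(\rho^r,\rho^s)$ is the module of sections of a vector bundle, and
the operations are pointwise, so that there are fibre categories $\wa\rho_x$.
Moreover there are a cover and isomorphisms
\[
\phi_{i,x}:\wa G\to\wa\rho_x,\qquad x\in X_i,
\]
called {\em charts}, which trivialize all these vector bundles over $X_i$. This
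is the definition of \cite{V1,V2}, read fibre by fibre.

The tensor powers of a vector bundle $\mE$, with all bundle maps as arrows, form
a category $\wa\mE$. A {\em frame} of $\mE$ is a continuous local family of
unitaries $v_x:H\to\mE_x$. If $\mG$ is a bundle of closed subgroups of the
bundle $\mU\mE$ of unitaries of $\mE$, its {\em dual} $\wa\mG\subseteq\wa\mE$
consists of the arrows whose value at each $x$ is $\mG_x$-invariant.

Morphisms over $X$ are understood to be $C(X)$-linear, so they are continuous
families of morphisms of the fibres. An {\em embedding functor} for $\wa\rho$ is
a morphism $E:\wa\rho\to\wa\mE$ that is injective on arrows, where
$\mE=E(\rho)$ is any vector bundle. Its rank is not prescribed.

\section{Tensor functors and moments.}\label{sec_mom}

In this section we determine all morphisms $\wa G\to\wa H$. Everything depends
on the next lemma. Observe that $L\subseteq K$ implies $\wa K\subseteq\wa L$.

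\begin{lem}\label{lem_ext}
Let $L\subseteq K$ be closed subgroups of $\ud$, and let $\eta:\wa L\to\wa H$ be
a morphism fixing every arrow of $\wa K$. Then $\eta=\wa u|_{\wa L}$ for some
$u\in K$.
\end{lem}

\begin{proof}
First, $\eta$ preserves scalar products. Let $a\in(H^r,H^r)_L$, $D:=d^r$, and
let $P\neq0$ be the antisymmetric projection on $(H^r)^{\otimes D}$. Applying
$\eta$, which fixes $P$, to $a^{\otimes D}P=\det(a)P$ gives
$\det\eta(a)=\det a$. Replacing $a$ by $1+za$ and comparing the coefficients of
$z$ gives $\Tr\eta(a)=\Tr a$. Now take $a=t^*t'$.

For an arrow $t$ of $\wa L$, define two functions on $K$ by
\[
f_t(u):=\langle\eta(t),\wa u(t)\rangle,\qquad
h_t(u):=\langle t,\wa u(t)\rangle .
\]
Then $f_tf_{t'}=f_{t\otimes t'}$ and $\overline{f_t}=f_{t^*}$, and likewise for
$h$. The Haar average $m:=\int_K\wa u(t)\,du$ is an arrow of $\wa K$, so
$\eta(m)=m$ and
\begin{equation}\label{eq_mean}
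\int_Kf_t=\langle\eta(t),\eta(m)\rangle=\langle t,m\rangle=\int_Kh_t .
\end{equation}

Given arrows $t_1,\dots,t_k$ of $\wa L$, put
\[
M:=2\sum_j\|t_j\|_2^2,\qquad
f:=\sum_j(f_{t_j}+f_{t_j^*}),\qquad
h:=\sum_j(h_{t_j}+h_{t_j^*}).
\]
The functions $f$ and $h$ take values in $[-M,M]$, and $h(1)=M$. Expand the
powers and apply (\ref{eq_mean}) to tensor products of the $t_j$ and $t_j^*$:
\[
\int_K(M+f)^n=\int_K(M+h)^n,\qquad n\geq1 .
\]
Haar measure has full support, so taking $n$-th roots and letting $n\to\infty$
gives $\max f=\max h=M$. At a point $u$ where $f$ is maximal,
\[
\sum_j\|\wa u(t_j)-\eta(t_j)\|_2^2=M-f(u)=0 .
\]
Thus the closed sets $\{u\in K:\wa u(t)=\eta(t)\}$ have the finite intersection
property. By compactness they have a common point.
\end{proof}

\begin{thm}\label{thm_loc}
Let $G\subseteq\ud$ be closed.
\begin{enumerate}
\item The map $uG\mapsto\wa u|_{\wa G}$ is a homeomorphism from $\ud/G$ onto the
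space of morphisms $\wa G\to\wa H$. A continuous family of such morphisms is
locally of the form $\wa u_x|_{\wa G}$ with $x\mapsto u_x$ continuous.
\item We have $\wa u(\wa G)=\wa G$ if and only if $u\in NG$. Hence the map in
{\rm(1)} identifies $QG$ with the automorphism group of $\wa G$.
\end{enumerate}
\end{thm}

\begin{proof}
By (A) every morphism fixes $\wa{\ud}$, so the lemma with $(L,K)=(G,\ud)$ gives
surjectivity. Suppose that $\wa v$ fixes $\wa G$ pointwise. The lemma with
$(L,K)=(\{1\},G)$ gives $g\in G$ with $\wa v=\wa g$ on $\wa H$, and evaluating
on $(\iota,H)=H$ shows that $v=g$. So the map is injective. A continuous
bijection from a compact space to a Hausdorff space is a homeomorphism, and (B)
gives the rest of (1).

We have just seen that a closed group is the pointwise stabilizer of its
category. Since $\wa u(\wa G)$ is the category of $uGu^*$, (2) follows.
\end{proof}

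In particular, the charts of a $\wa G$-bundle define a continuous $QG$-cocycle
$\efq=\{q_{ij}\}$ by
\begin{equation}\label{eq_q}
\phi_i^{-1}\circ\phi_j=\wa q_{ij}
\end{equation}
(we omit $x$ from now on). Other charts give a cohomologous cocycle, and we set
$Q[\wa\rho]:=[\efq]\in H^1(X,QG)$. Conversely, any $QG$-cocycle glues the
trivial bundles $X_i\times(\hrs)_G$ to a $\wa G$-bundle.

\section{Lifts of cocycles and gerbes.}\label{sec_coh}

We now express (\ref{eq_lift}) in terms of a gerbe. Let $\efq$ be a
$QG$-cocycle.

After refining, there are maps $u_{ij}:X_{ij}\to NG$ with
$p\circ u_{ij}=q_{ij}$. Indeed, choose closed sets $C_i\subseteq X_i$ whose
interiors cover $X$. By (B), each $x$ has an open neighbourhood $V_x$, contained
in some $C_{i(x)}$, such that for every $j$ either $V_x\cap C_j=\emptyset$ or
$q_{i(x)j}$ is defined and lifts on $V_x$. If $V_x$ meets $V_y$, the second
alternative holds for $j=i(y)$. So a finite subcover of $\{V_x\}$ will do.

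Define maps with values in $\aut G$ and in $G$ by
\[
\lambda_{ij}:=\ad u_{ij}|_G,\qquad g_{ijk}:=u_{ij}u_{jk}u_{ik}^{-1}.
\]
They form a {\em cocycle pair}, that is,
$\lambda_{ij}\lambda_{jk}=\ad(g_{ijk})\lambda_{ik}$ and
$g_{ijk}g_{ikl}=\lambda_{ij}(g_{jkl})g_{ijl}$. Two pairs $(\lambda,g)$ and
$(\lambda',g')$ are {\em equivalent} if, on a common refinement, there are
$\mu_i:X_i\to\aut G$ and $h_{ij}:X_{ij}\to G$ with
\begin{equation}\label{eq_equiv}
\mu_i\lambda'_{ij}=\ad(h_{ij})\lambda_{ij}\mu_j,\qquad
\mu_i(g'_{ijk})\,h_{ik}=h_{ij}\lambda_{ij}(h_{jk})\,g_{ijk}.
\end{equation}
(The second relation is printed in \cite[\S4]{V2} in the form suited to
$g_{ijk}^{-1}$.) Equivalence classes of pairs are isomorphism classes of
{\em $G$-gerbes} (\cite{BS}). A gerbe {\em collapses} to a $G$-bundle if it is
represented by a pair $(\lambda',1)$; the $\lambda'_{ij}$ are then the
transition maps of that bundle.

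Let $G':=G/[G,NG]$. This group is Abelian and $NG$ acts trivially on it, so the
image of $\{g_{ijk}\}$ is a \v Cech $2$-cocycle of continuous $G'$-valued
functions. Its class is the Dixmier-Douady class $\delta[\efq]\in H^2(X,G')$ of
\cite{V2}.

Both the gerbe and $\delta[\efq]$ depend only on $[\efq]$. For if $u'_{ij}$
lifts a cohomologous cocycle, then after refining
$w_iu'_{ij}=h_{ij}u_{ij}w_j$ with $w_i$ in $NG$ and $h_{ij}$ in $G$, and
(\ref{eq_equiv}) holds with $\mu_i=\ad w_i$.

\begin{lem}\label{lem_gerbe}
For a $QG$-cocycle $\efq$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $[\efq]\in p_*(H^1(X,NG))$;
\item[(b)] after refining, $q_{ij}=p\circ n_{ij}$ for an $NG$-cocycle
$\{n_{ij}\}$;
\item[(c)] the gerbe of $\efq$ collapses to a $G$-bundle.
\end{itemize}
When they hold, the gerbe is represented by $(\ad n_{ij},1)$ and $\delta[\efq]$
is trivial. If $G$ is central in $NG$, the triviality of $\delta[\efq]$ implies
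them.
\end{lem}

\begin{proof}
Clearly (b) implies (a). If $q_{ij}=c_i\,p(m_{ij})\,c_j^{-1}$ for an
$NG$-cocycle $\{m_{ij}\}$, refine so that each $c_i$ lifts to some $w_i$, and
take $n_{ij}:=w_im_{ij}w_j^{-1}$. So (a) implies (b).

Under (b) we may choose $u_{ij}=n_{ij}$. Then $g_{ijk}=1$, which gives (c) and
the triviality of $\delta[\efq]$.

Finally, for any $G$-valued maps $h_{ij}$, the lifts $n_{ij}:=h_{ij}u_{ij}$ of
$q_{ij}$ satisfy
\[
n_{ij}n_{jk}n_{ik}^{-1}=h_{ij}\lambda_{ij}(h_{jk})\,g_{ijk}\,h_{ik}^{-1}.
\]
Under (c), relation (\ref{eq_equiv}) with $g'=1$ provides $h_{ij}$ for which the
right side is $1$, and (b) follows. If $G$ is central, then $G'=G$ and
$\lambda_{ij}=\mathrm{id}$, so the existence of such $h_{ij}$ is exactly the
triviality of $\delta[\efq]$.
\end{proof}

\section{Bundles of Cuntz algebras.}\label{sec_cuntz}

This section is needed only for the \sC algebraic part of the theorem. Let
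$d\geq2$. The Cuntz algebra $\mO_d$ is generated by isometries
$\psi_1,\dots,\psi_d$ with $\sum_k\psi_k\psi_k^*=1$, and it is simple
(\cite{Cun}). As in \cite{DR87}, we identify $H$ with the span of the $\psi_k$,
and $(\hrs)$ with the span of the words $\psi_I\psi_J^*$, $|I|=s$, $|J|=r$.
Composition becomes multiplication, and
\[
t\otimes t'=t\,\sigma^r(t')\quad\mbox{for }t\in(\hrs),
\qquad\mbox{where }\ \sigma(a):=\sum_k\psi_ka\psi_k^* .
\]
Each $\wa u$, $u\in\ud$, extends to an automorphism commuting with $\sigma$. By
averaging, the fixed-point algebra $\mO_G$ is the closed span of the arrows of
$\wa G$. Morphisms of the {\em pointed systems} below are $*$-homomorphisms that
intertwine the endomorphisms and preserve the distinguished elements. The next
proof uses the permutation symmetry of \cite{DR87}.

\begin{lem}\label{lem_cuntz}
Every morphism $\eta:(\mO_G,\sigma,\theta)\to(\mO_d,\sigma,\theta)$ restricts to
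a morphism $\wa G\to\wa H$.
\end{lem}

\begin{proof}
Since $\theta^2=1$, $\eta$ is unital. It suffices to show that $a:=\eta(t)$ lies
in $(\hrs)$ when $t\in(\hrs)_G$. Let $\theta_r$ be the permutation operator on
$H^{r+1}$ moving the last factor to the front. It is a product of elements
$\sigma^k(\theta)$, so it is fixed by $\eta$. In $\mO_d$ we have
$\sigma(\xi)=\theta_r\xi$ for $\xi\in H^r$, hence
$\sigma(t)=\theta_st\theta_r^*$, hence $\sigma(a)=\theta_sa\theta_r^*$.

It follows that $b:=\psi_I^*a\psi_J$, with $|I|=s$ and $|J|=r$, satisfies
$\sigma(b)=b$. Then $\psi_kb=\sigma(b)\psi_k=b\psi_k$, and likewise for $b^*$.
So $b$ is central, and therefore scalar. Thus
$a=\sum_{I,J}\psi_I(\psi_I^*a\psi_J)\psi_J^*\in(\hrs)$.
\end{proof}

Together with Thm.~\ref{thm_loc} this gives $\eta=\wa u|_{\mO_G}$ for some
$u\in\ud$. So every closed $G$ is covariant in the sense of
\cite[Def.~3.3]{V2}.

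For a $QG$-cocycle $\efq$, let $(\mO_\efq,\rho_\efq,\eps_\efq)$ be the pointed
system of sections of the bundle with fibre $(\mO_G,\sigma,\theta)$ and
transition maps $\wa q_{ij}$. In the same way, the transition maps of a rank $d$
vector bundle $\mE$ define a system $(\mO_\mE,\sigma_\mE,\theta_\mE)$ with fibre
$(\mO_d,\sigma,\theta)$. This is the usual local description of the
Cuntz-Pimsner algebra (\cite{Pim}) of the module of sections of $\mE$.

A {\em gauge system with fibre $(\mO_d,G)$ and structure group $\ud$} is such an
algebra $\mO_\mE$ with a fibrewise action of a $G$-bundle which, in suitable
frames of $\mE$, is the standard action of $G$ on $\mO_d$. Its fixed-point
algebra consists of the sections that take values in $\mO_G$ in those frames. A
{\em $QG$-isomorphism} of bundles with fibre $\mO_G$ is a $C(X)$-isomorphism
given in the charts by elements of $QG$.

\section{The duality theorem and its invariants.}\label{sec_dual}

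We can now decide when a $\wa G$-bundle is the dual of a group bundle.

\begin{thm}\label{thm_main}
Let $G\subseteq\ud$ be any closed subgroup, and let $\wa\rho$ be a
$\wa G$-bundle over $X$ with cocycle $\efq$. These conditions are equivalent:
\begin{enumerate}
\item $\wa\rho$ admits an embedding functor;
\item $\wa\rho\simeq\wa\mG$ for a vector bundle $\mE\to X$ and a compact
$G$-bundle $\mG\subseteq\mU\mE$;
\item $Q[\wa\rho]\in p_*(H^1(X,NG))$;
\item the gerbe of $\efq$ collapses to a $G$-bundle.
\end{enumerate}
For $d\geq2$ they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{4}
\item there is a $C(X)$-monomorphism
$(\mO_\efq,\rho_\efq,\eps_\efq)\to(\mO_\mE,\sigma_\mE,\theta_\mE)$ for some rank
$d$ vector bundle $\mE$;
\item $\mO_\efq$ is $QG$-isomorphic to the fixed-point algebra of a gauge system
with fibre $(\mO_d,G)$ and structure group $\ud$.
\end{enumerate}
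When they hold, $\delta[\efq]$ is trivial, and $\mG$ can be chosen locally
trivial and such that the gerbe collapses to it. If $G$ is central in $NG$, the
triviality of $\delta[\efq]$ implies them.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (3). Let $E:\wa\rho\to\wa\mE$ be an embedding functor, and let
$P_n\in(\rho^n,\rho^n)$ be the antisymmetric projection. In the charts we see
that $P_{d+1}=0$ and that $P_d$ vanishes nowhere. The first fact shows that
$\mE$ has rank at most $d$. The set where the rank is smaller is open and
closed, and its characteristic function $\chi$ satisfies $E(\chi P_d)=0$. By
injectivity $\chi=0$. So $\mE$ has rank $d$.

For a local frame $w$ of $\mE$, the maps $\wa w^{-1}\circ E\circ\phi_i$ form a
continuous family of morphisms $\wa G\to\wa H$. By Thm.~\ref{thm_loc}(1) this
family is locally $\wa u$, with $u$ continuous. Replacing $w$ by $wu$ and
refining, we obtain frames $v_i$ over $X_i$ with
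\begin{equation}\label{eq_frame}
E\circ\phi_i=\wa v_i\quad\mbox{on }\wa G .
\end{equation}
By (\ref{eq_q}), the cocycle $n_{ij}:=v_i^*v_j$ satisfies
$\wa n_{ij}=\wa q_{ij}$ on $\wa G$. By Thm.~\ref{thm_loc}(2) it takes values in
$NG$, and $p\circ n_{ij}=q_{ij}$.

(3) $\Rightarrow$ (2). Take $\{n_{ij}\}$ as in Lemma~\ref{lem_gerbe}(b), and let
$\mE$ be the vector bundle with frames $v_i$ such that $v_j=v_in_{ij}$. Since
$n_{ij}$ normalizes $G$, the groups $v_iGv_i^*$ agree on overlaps. They form a
locally trivial, compact $G$-bundle $\mG\subseteq\mU\mE$ with transition maps
$\ad n_{ij}$. By (\ref{eq_q}) the maps $\wa v_i\circ\phi_i^{-1}$ also agree on
overlaps. At each point they carry $\wa\rho_x$ isomorphically onto the category
of $\mG_x$, so they define an isomorphism $\wa\rho\to\wa\mG$.

(2) $\Rightarrow$ (1) holds because $\wa\mG\subseteq\wa\mE$. The equivalence
(3) $\Leftrightarrow$ (4) and the final assertions are Lemma~\ref{lem_gerbe}.

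(3) $\Rightarrow$ (6). The bundle $\mG$ just constructed acts on $\mO_\mE$, and
the action is standard in the frames $v_i$. The fixed-point algebra has fibre
$\mO_G$ and transition maps $\wa n_{ij}|_{\mO_G}=\wa q_{ij}$, so it is
$\mO_\efq$.

(6) $\Rightarrow$ (5). Elements of $QG$ commute with $\sigma$ and fix $\theta$.
So it suffices to compose the isomorphism with the inclusion in $\mO_\mE$.

(5) $\Rightarrow$ (1). The space $(\rho^r,\rho^s)$ consists of the sections in
$\mO_\efq$ with values in $(\hrs)_G$, and $(\mE^r,\mE^s)$ consists of the
sections in $\mO_\mE$ with values in $(\hrs)$. The monomorphism is
$C(X)$-linear, so it acts fibrewise. By Lemma~\ref{lem_cuntz} it restricts to an
embedding functor.
\end{proof}

\begin{rem}
The restriction $d\geq2$ in (5) and (6) loses nothing from \cite{V2}. If one
sets $\mO_1:=C(\bT)$, then $\sigma=\mathrm{id}$, and the monomorphism induced by
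$z\mapsto z^2$ shows that no finite $G$ is covariant. For the remaining group
$G=\bT$, the quotient $QG$ is trivial and all six conditions hold.
\end{rem}

\begin{rem}
The frames (\ref{eq_frame}) also classify the embeddings. Let $E,E'$ have such
frames $v_i,v_i'$ on a common cover. A unitary $W:\mE\to\mE'$ satisfies
$\wa W\circ E=E'$ exactly when each $h_i:=v_i'^*Wv_i$ takes values in $G$. So
$E$ and $E'$ are unitarily equivalent if and only if
$n'_{ij}=h_in_{ij}h_j^{-1}$ for some $G$-valued maps $h_i$.
\end{rem}

The last part of \cite[Thm.~7.6]{V2} concerns $G\subseteq\sud$. In that case
$\wedge^dH\subseteq(\iota,H^d)_G$. Hence the arrows $S\in(\iota,\rho^d)$ with
$P_dS=S$ are the sections of a line bundle $\mL_\rho$, and one sets
$c(\rho):=c_1(\mL_\rho)\in H^2(X,\bZ)$. The object $\rho$ is called
{\em special} if there is an isometry $S\in(\iota,\rho^d)$ with $SS^*=P_d$ and
\begin{equation}\label{eq_special}
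(S^*\otimes1_\rho)(1_\rho\otimes S)=(-1)^{d-1}d^{-1}1_\rho .
\end{equation}

\begin{prop}\label{prop_chern}
Let $G\subseteq\sud$. Every embedding functor satisfies
$c_1(E(\rho))=c(\rho)$. If $c(\rho)=0$, then $\rho$ is special and the closure
of $\wa\rho$ under subobjects has conjugates.
\end{prop}

\begin{proof}
By (\ref{eq_frame}), $E$ maps $\mL_\rho$ isomorphically onto $\wedge^d\mE$,
which proves the first claim. If $c(\rho)=0$, then $\mL_\rho$ has a unit section
$S$. At any point, in a chart, $S$ is a unit vector of $\wedge^dH$. So
$SS^*=P_d$, and there are orthonormal bases $\{e_k\}$ of $H$ and $\{e'_k\}$ of
$\wedge^{d-1}H$ with
\[
\bar R:=\sqrt d\,S=\sum_ke_k\otimes e'_k,\qquad
R:=(-1)^{d-1}\sqrt d\,S=\sum_ke'_k\otimes e_k .
\]
These formulas give (\ref{eq_special}). They also show that $R,\bar R$ solve the
conjugate equations for $\rho$ and the subobject $P_{d-1}$ of $\rho^{d-1}$.
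Nesting them gives solutions for each $\rho^r$, again of this form in
orthonormal bases. Transposition with respect to such a solution takes a
projection to a projection, which is a conjugate of the corresponding subobject
(compare \cite[\S2]{LR}).
\end{proof}

\begin{ex}
Let $m\geq2$ and $G:=\{g\in\ud:(\det g)^m=1\}$, a group not contained in $\sud$.
Then $NG=\ud$, $QG=\bT$ and $p(u)=(\det u)^m$. The cocycle of a $\wa G$-bundle
therefore defines a line bundle $\mL$. A lift $\{n_{ij}\}$ gives an $m$-th root
of $\mL$ with cocycle $\{\det n_{ij}\}$. Conversely, a root with cocycle
$\{z_{ij}\}$ gives the lift $\{z_{ij}\oplus1_{d-1}\}$. So the $\wa G$-bundle is
the dual of a group bundle if and only if $m$ divides $c_1(\mL)$ in
$H^2(X,\bZ)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BS} J.C. Baez, D. Stevenson, The classifying space of a topological
2-group, in {\em Algebraic Topology}, Abel Symposia 4, Springer, 2009, 1--31.

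\bibitem{Bar} A. Barvinok, Estimating maximum by moments for functions on
orbits, arXiv:math/0201020.

\bibitem{BtD} T. Br\"ocker, T. tom Dieck, {\em Representations of Compact Lie
Groups}, Springer, 1985.

\bibitem{Cun} J. Cuntz, Simple \sC algebras generated by isometries, Comm. Math.
Phys. 57 (1977), 173--185.

\bibitem{DR87} S. Doplicher, J.E. Roberts, Duals of compact Lie groups realized
in the Cuntz algebras and their actions on \sC algebras, J. Funct. Anal. 74
(1987), 96--120.

\bibitem{DR89} S. Doplicher, J.E. Roberts, A new duality theory for compact
groups, Invent. Math. 98 (1989), 157--218.

\bibitem{Gir} J. Giraud, {\em Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{HM} H. Halvorson, M. M\"uger, Algebraic quantum field theory,
arXiv:math-ph/0602036.

\bibitem{LR} R. Longo, J.E. Roberts, A theory of dimension, $K$-Theory 11
(1997), 103--159.

\bibitem{Pim} M. Pimsner, A class of \sC algebras generalizing both
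Cuntz-Krieger algebras and crossed products by $\bZ$, in {\em Free Probability
Theory}, Fields Inst. Commun. 12, AMS, 1997, 189--212.

\bibitem{Pro} C. Procesi, The invariant theory of $n\times n$ matrices, Adv.
Math. 19 (1976), 306--381.

\bibitem{Sch} A. Schrijver, Tensor subalgebras and first fundamental theorems in
invariant theory, J. Algebra 319 (2008), 1305--1319.

\bibitem{V0} E. Vasselli, Group bundle duality, invariants for certain
\sC algebras, and twisted equivariant $K$-theory, arXiv:math/0605114.

\bibitem{V1} E. Vasselli, Bundles of \sC categories, arXiv:math/0510594.

\bibitem{V2} E. Vasselli, Bundles of \sC categories, II: \sC dynamical systems
and Dixmier-Douady invariants, arXiv:0806.2520.

\bibitem{V3} E. Vasselli, Presheaves of symmetric tensor categories and nets of
\sC algebras, J. Noncommut. Geom. 9 (2015), 121--159.

\bibitem{Weyl} H. Weyl, {\em The Classical Groups}, Princeton University Press,
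1946.

\end{thebibliography}

\end{document}
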